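\documentclass[a4paper,10pt,envcountsect,envcountsame]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathit{Tr}}
\newcommand{\Sync}{\mathit{Sync}}
\newcommand{\End}{\mathsf{end}}
\newcommand{\tv}{\mathsf{t}}
\newcommand{\proj}{{\upharpoonright}}
\newcommand{\tr}[1]{\xrightarrow{#1}}
\newcommand{\head}[1]{\par\smallskip\noindent{\bf #1}\ }
\begin{document}
\title{Global Session Types for Arbitrary Communicating Automata:\\
Exact Characterisation and the Limits of Synthesis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Deni\'elou and Yoshida asked which systems of asynchronous communicating
automata have the traces of a global session type. They proposed a condition
for deterministic, directed machines without mixed states. We answer the
question with no assumption on the machines. We give necessary and sufficient
conditions for the existence of a global type with mixed, sender-driven or
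directed choice, and of one that is projectable up to unfolding. Each of these
problems is PSPACE-complete, and is polynomial for a fixed number of
deterministic machines. The synthesised type has exponential size as a graph
and doubly exponential size as a term, and both bounds are optimal. In
contrast, if the type must be projectable by the original syntactic merge,
synthesis is undecidable for three machines. The proof is a reduction from the
order problem for automaton groups.
\end{abstract}

\section{Introduction}

A multiparty session type \cite{HYC08} describes a protocol by one
\emph{global type}, from which the behaviour of each participant is obtained by
projection. In practice the participants often come first, as communicating
finite state machines (CFSMs) with unbounded FIFO channels \cite{BZ83}. One
then faces the \emph{synthesis problem}: decide whether a given system $S$ has
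the same traces as some global type $G$, written $S\approx G$, and if so
construct $G$.

\head{Multiparty compatibility and its limits}
The main theorem of Deni\'elou and Yoshida \cite[Theorems 4.2 and 4.3]{DY13}
states that $G$ exists if the machines are \emph{basic} (deterministic,
directed, without mixed states) and \emph{multiparty compatible}. These
hypotheses are not necessary. For instance, they exclude a server that waits
for whichever of two peers has been told to contact it. Nor are they quite
sufficient. Consider the machines
\begin{equation}\label{eq:starve}
p:\ \mu\tv.\,q!\{a.\tv,\ b.\End\}\qquad
q:\ \mu\tv.\,p?\{a.\tv,\ b.\,r?c.\End\}\qquad
r:\ q!c.\End .
\end{equation}
They are basic and multiparty compatible, and $r$ can send $c$ at once. But the
transition rules of global types let $r$ move early only if it does so in every
branch, and $p$ may choose $a$ for ever. We shall see that no $G$ is equivalent
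to this system.

Later work gives wider sufficient conditions \cite{LTY15}. For synchronous
communication, Pischke and Yoshida \cite{PY26} have recently shown that every
safe and live family of local types has a projectable global type. To our
knowledge, no exact and decidable condition was known for arbitrary
asynchronous machines, for which safety and liveness are undecidable.

\head{An exact condition}
We work on the finite graph of synchronous executions. Our compatibility
condition (C) says that whenever the system runs ahead asynchronously, some
synchronous execution can catch up with it by one step. Three further
conditions account for the shape of global types: race-freedom (R), directed
outputs (D) and fairness (F). The outcome is as follows.
\begin{center}
\begin{tabular}{l@{\qquad}l}
\hline
$S$ has the traces of a global type with & if and only if\\
\hline
mixed choice & (C)\\
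sender-driven choice & (C), (R)\\
directed choice & (C), (R), (D)\\
directed choice and the transition rules of \cite{DY13} & (C), (R), (D), (F)\\
\hline
\end{tabular}
\end{center}
It remains to ask for a \emph{projectable} type, and here the answer depends on
how recursion is read. Up to unfolding, it suffices to test one canonical type.
With the syntactic projection of \cite{DY13}, no algorithm exists.

\head{Contributions and Outline}
Section~\ref{sec:cfsm} fixes notation for CFSMs. Section~\ref{sec:types}
recalls global types and describes their traces in terms of paths.
Section~\ref{sec:syn} gives the characterisation (Theorem~\ref{thm:main}), its
complexity (Theorem~\ref{thm:pspace}) and the optimal size of the synthesised
type (Theorem~\ref{thm:size}). Section~\ref{sec:undec} proves that syntactically
well-formed synthesis is undecidable (Theorem~\ref{thm:undec}).
Section~\ref{sec:related} discusses related work. Proofs not given in the text
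are in the Appendix.

\section{Communicating Finite State Machines}\label{sec:cfsm}

Fix $n$ participants and a finite set of labels. For $p\neq q$, the
\emph{send} $pq!a$ is an action of $p$ and the \emph{receive} $pq?a$ is an
action of $q$. Both use the \emph{channel} $pq$. A \emph{system} $S$ consists of
one finite automaton $M_p$ over the actions of $p$ for each participant $p$,
with all states accepting. Its \emph{size} is the total number of states and
transitions. It is \emph{basic} if every machine is deterministic and all
transitions leaving any one state use the same channel.

The \emph{view} $\sigma|_p$ of a finite or infinite word $\sigma$ is its
subsequence of actions of $p$. A word is \emph{FIFO} if, on each channel, the
$k$-th receive is preceded by the $k$-th send and has the same label. These two
actions are said to \emph{match}. The set $\Tr(S)$ of \emph{traces} consists of
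the finite FIFO words $\sigma$ such that $M_p$ accepts $\sigma|_p$ for all $p$.
This is the usual semantics with unbounded buffers. It depends only on the
languages of the machines, so we determinise them by the subset construction.
The cost of doing so is counted in Theorems~\ref{thm:pspace}
and~\ref{thm:size}.

An \emph{interaction} $\alpha=p\to q{:}a$ has sender $p$ and receiver $q$. We
identify it with the word $\alpha^!\alpha^?=pq!a\cdot pq?a$. A word of
interactions is an \emph{alternation}. A FIFO word is \emph{eager} if each
receive immediately follows its matching send; some sends may be unmatched. A
participant \emph{occurs} in a word if it has an action there, and two words are
\emph{disjoint} if no participant occurs in both.

\begin{definition}[covering]\rm
A word $\tau$ \emph{covers} $\sigma$ if $\sigma|_p$ is a prefix of $\tau|_p$ for
all $p$. The two words are \emph{consistent} if, for each $p$, one of their
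$p$-views is a prefix of the other. In that case $\tau\setminus\sigma$ is
obtained from $\tau$ by deleting, for each $p$, as many initial actions of $p$
as $\sigma$ contains (all of them if there are fewer).
\end{definition}

\begin{lemma}[joins]\label{lem:join}
\begin{enumerate}
\item A finite FIFO word covered by a trace is a trace.
\item If $\sigma,\tau$ are consistent traces, then their \emph{join}
$\sigma\cdot(\tau\setminus\sigma)$ is a trace, and each of its views is the
longer of the two. If $\sigma$ is an alternation and $\tau$ is eager (an
alternation), then $\tau\setminus\sigma$ is eager (an alternation).
\item A trace covered by an alternation has the same views as an eager trace.
\end{enumerate}
\end{lemma}

\begin{definition}[synchronous graph]\rm
The vertices of $\Sync(S)$ are the tuples of local states reached by
alternations in $\Tr(S)$. An interaction is \emph{enabled} at a vertex $v$ if it
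can be executed from $v$ with empty buffers, and it then labels an edge to the
resulting vertex. A \emph{run from $v$} is the word read along a finite walk
from $v$. A \emph{run} is a run from the initial vertex.

We say that $p$ \emph{can send} $\ell$ at $v$ if its local state has a
transition labelled by the send $\ell$. It is \emph{ready} at $v$ if it can send
something and, for every $pq!a$ that it can send, $p\to q{:}a$ is enabled.
\end{definition}
Thus the runs are exactly the alternations in $\Tr(S)$.

\section{Global types: paths, LTS and projection}\label{sec:types}

\head{Syntax}
\emph{Global types} are the closed, guarded terms of the grammar
\[
G\ ::=\ p\to q{:}\{a_i.G_i\}_{i\in I}\ \mid\ \mu\tv.G\ \mid\ \tv\ \mid\ \End ,
\]
where $p\neq q$, the set $I$ is finite and nonempty, and the $a_i$ are distinct.
Local types are defined in the same way, with selections $q!\{a_i.T_i\}$ and
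receptions $q?\{a_i.T_i\}$.

More liberal forms of choice are conveniently described by graphs. A
\emph{global graph} is a finite rooted graph whose edges are labelled by
interactions, with distinct labels on the edges leaving a node. This allows
mixed choice. The graph is \emph{sender-driven} \cite{MMSZ21} if the edges
leaving each node have the same sender, and \emph{directed} if they also have
the same receiver. Every global type denotes a directed graph, and every
directed graph can be unravelled into a global type with the same paths.

Paths start at the root unless stated otherwise, and are identified with their
words of interactions. A path is \emph{maximal} if it is infinite or ends at a
node without outgoing edges. A node \emph{offers} the send $\alpha^!$ if it has
an outgoing edge $\alpha$. The \emph{path semantics} of $G$ is
\[
L(G)=\{\sigma \mid \sigma \text{ is a finite FIFO word covered by a path of } G\}.
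\]

\head{LTS over global types}
The semantics of \cite{DY13} uses an extra form
$p\rightsquigarrow q{:}\,j\,\{a_i.G_i\}$ for a message in transit. It is the
least relation closed under these rules.
\begin{enumerate}
\item $p\to q{:}\{a_i.G_i\}\tr{pq!a_j}p\rightsquigarrow q{:}\,j\,\{a_i.G_i\}$,
and $p\rightsquigarrow q{:}\,j\,\{a_i.G_i\}\tr{pq?a_j}G_j$.
\item $\mu\tv.G$ has the transitions of $G[\mu\tv.G/\tv]$.
\item If $G_i\tr{\ell}G_i'$ for all $i$, and $\ell$ is an action of neither $p$
nor $q$, then $p\to q{:}\{a_i.G_i\}\tr{\ell}p\to q{:}\{a_i.G_i'\}$.
\item If $G_j\tr{\ell}G_j'$ and $\ell$ is not an action of $q$, then
$p\rightsquigarrow q{:}\,j\,\{a_i.G_i\}$ performs $\ell$ by replacing $G_j$ with
$G_j'$.
\end{enumerate}
Let $\Tr(G)$ be the set of finite traces of this LTS. We write $S\approx G$ if
$\Tr(S)=\Tr(G)$.

\begin{lemma}[traces of a global type]\label{lem:lts}
Every finite path of a global type $G$ is in $\Tr(G)$. Moreover, let
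$\sigma\in\Tr(G)$.
\begin{enumerate}
\item The word $\sigma$ is FIFO, some maximal path covers it, and every maximal
path consistent with it covers it.
\item Let $\ell$ be an action of $p$ with $\sigma\ell$ FIFO. Then
$\sigma\ell\in\Tr(G)$ if and only if, for every maximal path $\pi$ covering
$\sigma$, the word $\pi\setminus\sigma$ contains an action of $p$, and the first
such action is $\ell$ or is a send at a node that also offers $\ell$.
\end{enumerate}
\end{lemma}
Hence $\Tr(G)$ depends only on the paths of $G$, and we use it for directed
graphs too. Also $\Tr(G)\subseteq L(G)$. If $S\approx G$, then the finite paths
of $G$ are traces of $S$, so Lemma~\ref{lem:join}(1) gives $\Tr(S)=L(G)$.

\head{Projection}
The projection $G\proj r$ of \cite{DY13} is defined by recursion on the term.
The type $p\to q{:}\{a_i.G_i\}$ projects to $q!\{a_i.G_i\proj r\}$ if $r=p$, to
$p?\{a_i.G_i\proj r\}$ if $r=q$, and to the merge $\bigsqcup_i G_i\proj r$
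otherwise. Variables and $\End$ project to themselves. The type $\mu\tv.G$
projects to $\mu\tv.(G\proj r)$, except that it projects to $\End$ when
$G\proj r=\tv$.

The merge is a partial operation, with $\End\sqcup\End=\End$, $\tv\sqcup\tv=\tv$
and $\mu\tv.T\sqcup\mu\tv.T'=\mu\tv.(T\sqcup T')$. Two selections with the same
receiver and labels are merged branch by branch. Two receptions from the same
sender are merged by taking the union of their branches and merging those with a
common label. A global type is \emph{well-formed} if all its projections are
defined.

This definition never unfolds a recursion. Performing the same merge on the
unfolded tree, in the manner of the coinductive projections of balanced types
\cite{GJPSY19,PY26}, leads to the following notion.

\begin{definition}[mergeable type]\label{def:merge}\rm
A directed $G$ is \emph{mergeable} if the following holds for every $p$.
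Whenever the $p$-views of two maximal paths begin with $x\ell$ and with $x$
respectively, the second view continues after $x$ with an action on the channel
of $\ell$. If $\ell$ is a send, the two nodes concerned offer the same sends.
\end{definition}

\section{Characterisation and synthesis}\label{sec:syn}

\head{Compatibility}
A \emph{probe} at a vertex $v$ is a word $\sigma\ell$, with $\sigma$ eager and
$\ell$ an action, that can be executed from $v$ with empty buffers.

\begin{definition}[the four conditions]\rm
Each condition is required at every vertex $v$ of $\Sync(S)$.
\begin{description}
\item[(C)] For every probe $\theta$ at $v$, some run from $v$ is consistent with
$\theta$ and not disjoint from it.
\item[(R)] Interactions enabled at $v$ with different senders are disjoint.
\item[(D)] All the sends that any one participant can send at $v$ have the same
receiver.
\item[(F)] Let $c$ be a run from $v$ to $v$, possibly empty. If every
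participant ready at $v$ occurs in $c$, then every participant that can send at
$v$ occurs in $c$.
\end{description}
\end{definition}

\begin{lemma}[catching up]\label{lem:cover}
$S$ satisfies {\rm(C)} if and only if every trace is covered by a run.
\end{lemma}
\begin{proof}
Suppose that every trace is covered by a run. Let the run $u$ lead to $v$, and
let $\theta$ be a probe at $v$. If the run $u'$ covers $u\theta$, then
$u'\setminus u$ is a run from $v$ that covers $\theta$. So (C) holds.

Conversely, assume (C) and argue by induction on the length of a trace
$\sigma\ell$. Some run covers $\sigma$, so by Lemma~\ref{lem:join}(3) we may
assume that $\sigma$ is eager. Among the runs consistent with $\sigma\ell$,
choose $u$ so that $\theta=\sigma\ell\setminus u$ is shortest. Suppose that
$\theta$ is nonempty. By Lemma~\ref{lem:join}(2), $u\theta$ is a trace and
$\sigma\setminus u$ is eager, so $\theta$ is a probe at the end of $u$. Let $w$
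be the run given by (C).

If $p$ occurs in $\theta$, then $(\sigma\ell)|_p=u|_p\,\theta|_p$. Otherwise
$(\sigma\ell)|_p$ is a prefix of $u|_p$. Hence $uw$ is consistent with
$\sigma\ell$. Since $w$ and $\theta$ are not disjoint, $\sigma\ell\setminus uw$
is shorter than $\theta$, a contradiction. So $u$ covers $\sigma\ell$. \qed
\end{proof}

For basic systems, (C) reduces to one clause of multiparty compatibility.

\begin{proposition}[basic systems]\label{prop:basic}
A basic system satisfies {\rm(R)} and {\rm(D)}. It satisfies {\rm(C)} if and
only if it satisfies
\begin{description}
\item[(C$_0$)] whenever $p$ can send $pq!a$ at a vertex $v$, there is a run from
$v$ in which $p$ does not occur and after which $p\to q{:}a$ is enabled.
\end{description}
\end{proposition}
Condition (C$_0$) is what \cite[Definition 4.2]{DY13} requires of a single send.
That definition also constrains receives and longer sequences of actions.

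\begin{example}[the conditions]\rm
We write $+$ for a choice between transitions and omit $\End$.
\begin{enumerate}
\item The system $p:q!a.r!b$, \ $q:r!c.p?a$, \ $r:q?c.p?b+p?b$ satisfies
(C$_0$) but not (C). Every nonempty run starts with $q\to r{:}c$, which is
inconsistent with the probe $pq!a\cdot pr!b\cdot pr?b$. So beyond basic systems
it is not enough to inspect synchronous executions.
\item The system $p:r!a$, \ $q:r!b$, \ $r:p?a.q?b+q?b.p?a$ satisfies (C) but
not (R).
\item The system $p:q!a+r!b$, \ $q:p?a$, \ $r:p?b$ satisfies (C) and (R) but
not (D).
\item System (\ref{eq:starve}) satisfies (C), (R) and (D). It violates (F) at
the initial vertex, with the cycle $p\to q{:}a$.
\end{enumerate}
\end{example}

\head{Synthesis}
We serve the ready participants in round-robin order, as Pischke and Yoshida
\cite{PY26} do for synchronous local types.

\begin{definition}[canonical type]\rm
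Number the participants $p_0,\dots,p_{n-1}$, with indices modulo $n$. The nodes
of $G_S$ are the pairs $(v,i)$ reachable from the root $(v_0,0)$, where $v_0$ is
the initial vertex. If nobody is ready at $v$, then $(v,i)$ has no outgoing
edge. Otherwise the first ready participant $p_j$ in the order
$p_i,p_{i+1},\dots$ is \emph{scheduled}. Each edge $v\tr{\alpha}v'$ of
$\Sync(S)$ with sender $p_j$ then gives an edge $(v,i)\tr{\alpha}(v',j+1)$.
\end{definition}
The graph $G_S$ is sender-driven, and it is directed under (D). A participant
that is ready at $n$ consecutive nodes of a path is scheduled at one of them,
because its cyclic distance from the index decreases until it is.

The main point is that $G_S$ loses no behaviour. This is not immediate: it never
schedules a sender that has a blocked alternative, and such senders might wait
for one another.

\begin{proposition}[completeness of $G_S$]\label{prop:complete}
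If $S$ satisfies {\rm(C)} and {\rm(R)}, then $\Tr(S)=L(G_S)$.
\end{proposition}

\begin{theorem}[characterisation and synthesis]\label{thm:main}
Let $S$ be any system.
\begin{enumerate}
\item[(a)] $\Tr(S)=L(G)$ for some global graph $G$ iff $S$ satisfies {\rm(C)}.
\item[(b)] $\Tr(S)=L(G)$ for some sender-driven $G$ iff $S$ satisfies {\rm(C),
(R)}.
\item[(c)] $\Tr(S)=L(G)$ for some directed $G$ iff $S$ satisfies {\rm(C), (R),
(D)}.
\item[(d)] $S\approx G$ for some global type $G$ iff $S$ satisfies {\rm(C), (R),
(D), (F)}.
\item[(e)] $S\approx G$ for some mergeable global type $G$ iff $S$ satisfies
{\rm(C), (R), (D), (F)} and $G_S$ is mergeable.
\end{enumerate}
One can take $G=\Sync(S)$ in {\rm(a)} and $G=G_S$ in the other cases.
\end{theorem}
The proof is in Appendix~\ref{app:main}. By Proposition~\ref{prop:basic} and
part (c), every basic, multiparty compatible system has a directed type in the
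path semantics. Part (d) shows that (F) is exactly what must be added to the
hypotheses of \cite[Theorem 4.3]{DY13} to obtain $S\approx G$.

\begin{remark}[safety]\rm
Let $S$ be deterministic and satisfy (C). Joining a trace with a covering run
empties all buffers, so no orphan message or unspecified reception configuration
is reachable. By Lemma~\ref{lem:join}(3), the reachable configurations with
empty buffers are the vertices of $\Sync(S)$. Deadlock-freedom can therefore be
read off this graph.
\end{remark}

\begin{theorem}[complexity]\label{thm:pspace}
Each of the five existence problems in Theorem~\ref{thm:main} is
PSPACE-complete. The upper bound holds for nondeterministic machines, and the
lower bound holds for basic systems. For deterministic machines and fixed $n$,
the problems are decidable, and the graph $G$ is computable, in polynomial time.
\end{theorem}

\begin{theorem}[optimal size]\label{thm:size}
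For a system of size $m$, the graph in Theorem~\ref{thm:main} has $2^{O(m)}$
nodes. When directed, it can be written as a term of size $2^{2^{O(m)}}$.
Conversely, there are basic systems $S_k$ of size $O(k)$, each equivalent to a
mergeable type, such that every global graph $G$ with $L(G)=\Tr(S_k)$ has at
least $2^k$ nodes, and every such term has at least $2^{2^k}$ leaves.
\end{theorem}

\section{Undecidability of well-formed synthesis}\label{sec:undec}

The algorithm of \cite{DY13} builds one term and tests whether it is
well-formed. This test depends on where the recursion binders are placed, so a
complete algorithm would have to find a good placement whenever there is one.
We show that this is impossible.

\begin{theorem}[well-formed synthesis]\label{thm:undec}
It is undecidable whether a system $S$ satisfies $S\approx G$ for some
well-formed $G$. This holds even for basic systems of three machines that are
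equivalent to a mergeable type.
\end{theorem}
Three is optimal. With two participants projection involves no merge, so
Theorem~\ref{thm:main}(d) decides the problem.

\head{The order problem}
An \emph{invertible Mealy automaton} consists of finite sets $Z$ and $X$ and
maps $\delta:Z\times X\to Z$ and $\lambda:Z\times X\to X$ such that each
$\lambda(z,\cdot)$ is a permutation. A state $z$ acts on finite and infinite
words by $z(xw)=\lambda(z,x)\,z'(w)$, where $z'=\delta(z,x)$. This action is a
bijection that preserves lengths and prefixes. We extend $\delta$ to finite
words as usual.

We use the following theorem of Gillibert \cite{Gil18} and of Bartholdi and
Mitrofanov \cite{BM20}: \emph{it is undecidable, given an invertible Mealy
automaton and a state $g$, whether $g^N$ is the identity for some $N\geq1$.}
They state it for products of states and their inverses. Such a product is a
single state of a computable invertible automaton.

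\head{The reduction}
Add a state $e$ that acts as the identity, with $\delta(e,x)=e$, and assume
$0,1\notin X$. Put $z_{11}=g$ and $z_{00}=z_{01}=z_{10}=e$. The system $S_g$ has
three participants $p,r,s$.
\begin{itemize}
\item Machine $p$ sends a bit $i$ to $r$, sends a bit $j$ to $s$, and enters
state $z_{ij}$. In state $z$ it chooses $x\in X$, sends $x$ to $r$, sends
$\lambda(z,x)$ to $s$, and enters $\delta(z,x)$.
\item Machines $r$ and $s$ have one state, in which they accept every label
from $p$.
\end{itemize}
We abbreviate a view of $r$ or $s$ by its sequence of labels. The infinite
executions are those in which $r$ sees $i\xi$ and $s$ sees $j\,z_{ij}(\xi)$, for
$i,j\in\{0,1\}$ and $\xi\in X^\omega$.

The system is basic. Only $p$ sends and it is always ready, so (C$_0$) and (F)
hold, and the paths of $G_{S_g}$ are the runs. This type is mergeable: $r$ and
$s$ always have a next receive from $p$, and the view of $p$ determines the
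path. Furthermore, $S_g\approx G$ holds exactly when the finite paths of $G$ are
the runs of $S_g$. The ``if'' direction follows from $S_g\approx G_{S_g}$. For
``only if'', every finite path is a run, and a run covered by a path is a prefix
of it because $p$ takes part in every interaction.

Theorem~\ref{thm:undec} therefore follows from the next two lemmas.

\begin{lemma}\label{lem:finite}
If $g$ has finite order, then $S_g\approx G$ for some well-formed $G$.
\end{lemma}
\begin{proof}
Let $g^N$ be the identity. For $w\in X^*$ put
\[
\kappa(w)=\big(\delta(g,g^k(w))\big)_{0\leq k<N}\in Z^N .
\]
Call $w$ a \emph{leaf} if $\kappa(w)=\kappa(w')$ for some proper prefix $w'$,
and no proper prefix of $w$ has this property. Then $w'$ is unique, and we put
$d(w)=|w'|$. Every word of length $|Z|^N$ has a leaf as a prefix. Since
$\kappa(g(w))$ is a cyclic shift of $\kappa(w)$, the map $g$ permutes the leaves
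and preserves $d$.

For $z\in\{e,g\}$ and a leaf $w$, let $G_z(w)=T(w)=\tv_{d(w)}$. For a proper
prefix $w$ of a leaf, let
\begin{align*}
G_z(w)&=\mu\tv_{|w|}.\ p\to r{:}\big\{x.\ p\to s{:}\{\lambda(\delta(z,w),x).\,G_z(wx)\}\big\}_{x\in X},\\
T(w)&=\mu\tv_{|w|}.\ p?\{x.\,T(wx)\}_{x\in X}.
\end{align*}
Take $G=p\to r{:}\{i.\ p\to s{:}\{j.\ G_{z_{ij}}(\epsilon)\}_j\}_i$. At a leaf
$w$ we have $\delta(z,w)=\delta(z,w')$, so the finite paths of $G$ are the runs
of $S_g$.

By induction from the leaves, $G_z(w)\proj r=T(w)$ and $G_z(w)\proj s=T(z(w))$.
In the second equation the merge unites $|X|$ receptions, whose labels are
distinct and exhaust $X$ by invertibility. So all four terms
$G_{z_{ij}}(\epsilon)$ project to $T(\epsilon)$ on both $r$ and $s$, and the
merges at the top of $G$ are defined. Projection on $p$ needs no merge. \qed
\end{proof}

\begin{lemma}\label{lem:infinite}
If $S_g\approx G$ for some well-formed $G$, then $g$ has finite order.
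\end{lemma}
\begin{proof}
A \emph{branch} of a term is the sequence of binders and labelled communications
from the root of its syntax tree to a leaf, together with that leaf. All maximal
paths of $G$ are infinite, so every branch of $G$ ends in a variable. The
\emph{loop} of the branch is the part after the binder of this variable. The
loop is nonempty and can be repeated for ever. Hence it contains no bit, and it
contains messages to both $r$ and $s$.

Deleting from a branch of $G$ the interactions that do not involve $r$ yields a
branch of $G\proj r$, up to renaming of bound variables. This follows by
induction on subterms, because every branch of $T$ or $T'$ is a branch of
$T\sqcup T'$. The clause that projects $\mu\tv.G'$ to $\End$ is never used,
since at an innermost use it would give a loop without $r$. The same holds for
$s$.

Every word $i\xi$ is the $r$-view of an infinite path, so it follows a branch of
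$G\proj r$. This branch is unique, as the labels of a reception are distinct.
Let $R_i(\xi)$ be $\xi$ with the block of letters read in the loop of that
branch deleted. Define $R'_j$ in the same way from $G\proj s$. Let $B$ be the
size of $G$. The deleted block is nonempty, it lies within the first $B$ letters
of $\xi$, and its position depends only on those letters.

Consider the infinite path with views $i\xi$ and $j\,z_{ij}(\xi)$. It follows a
branch of $G$ and then returns to the binder. Deleting this first pass through
the loop gives another infinite path, with views $i\,R_i(\xi)$ and
$j\,R'_j(z_{ij}(\xi))$. Therefore
\[
R'_j\circ z_{ij}=z_{ij}\circ R_i\qquad(i,j\in\{0,1\}).
\]
The three equations with $z_{ij}=e$ show that $R_0,R_1,R'_0,R'_1$ are one map
$R$. The fourth says that $R$ commutes with $g$.

Choose $N\geq1$ such that $g^N$ fixes every word of length $B$. We prove by
induction on $m\geq B$ that $g^N$ fixes every word of length $m$. Let
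$\xi\in X^\omega$ and $\eta=g^N(\xi)$. These words share their first $B$
letters, so $R$ deletes the same block from both. By the induction hypothesis,
$R(\eta)=g^N(R(\xi))$ agrees with $R(\xi)$ on the first $m$ letters. Reinserting
the block shows that $\eta$ and $\xi$ agree on the first $m+1$ letters. Thus
$g^N$ is the identity. \qed
\end{proof}

\begin{corollary}
It is undecidable whether a mergeable global type with three participants has a
well-formed type with the same paths. When one exists, its least size is not
bounded by any computable function of the size of the given type.
\end{corollary}
\begin{proof}
Apply the two lemmas to $G_{S_g}$. Well-formedness and equality of path sets are
decidable, so a computable bound would decide existence. \qed
\end{proof}

\section{Conclusion and related work}\label{sec:related}

We have determined which systems of CFSMs have a global type, how hard it is to
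decide this, and how large the type must be. Projectability can be included at
no extra cost if recursion is read up to unfolding, and it makes the problem
undecidable otherwise. Two questions are not treated. One is synthesis for types
with fork and join \cite[Appendix C]{DY13}. The other is well-formed synthesis
under the literal Definition~4.2 of \cite{DY13}. That definition requires every
receive branch to be matched from every stable state, which $S_g$ does not
satisfy.

The problem, and the idea of building the type from alternations, are due to
Deni\'elou and Yoshida \cite{DY13}. Lange, Tuosto and Yoshida \cite{LTY15} give
a sufficient condition for synthesising graphical choreographies. The
$k$-multiparty compatibility of Lange and Yoshida \cite{LY19} ensures safety
without producing a global type.

The closest completeness results are synchronous: those of van Glabbeek,
H\"ofner and Horne \cite{GHH21}, and of Pischke and Yoshida \cite{PY26}. The
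latter start from safe and live local types. We borrow their round-robin
schedule, but allow unbounded buffers and arbitrary machines, and we also prove
necessity for types that are not projectable. They note, using binary counters,
that unravelling a graph can cost a further exponential. The lower bound in
Theorem~\ref{thm:size} is in the same spirit and applies to every equivalent
type. PSPACE-completeness of synchronous safety and liveness is due to
Udomsrirungruang and Yoshida \cite{UY25}.

Our eager words are the greedy executions of Di Giusto, Germerie Guizouarn and
Lozes \cite{DGL21}, who decide whether all executions of a system can be
rescheduled greedily. Probes are a variant of the borderline violations used
there and by Bouajjani et al.\ \cite{BEJQ18}, and Theorem~\ref{thm:main}(a) is
close to that line of work. Condition (C) asks in addition that each execution
can be completed to a synchronous one. The converse problem, of implementing a
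given global type, is solved for sender-driven choice by Li et al.\
\cite{LSWZ23}. It is studied for mixed choice by Di Giusto, Lozes and Urso
\cite{DLU26}.

Li et al.\ \cite{LSWZ23} observe that unfolding affects syntactic
projectability. Masters and Yoshida \cite{MY26} exhibit a coinductively
projectable type that has no inductively projectable equivalent.
Section~\ref{sec:undec} shows that the existence of such an equivalent cannot be
decided.

\begin{thebibliography}{99}
\bibitem{BM20} L.~Bartholdi and I.~Mitrofanov. The word and order problems for
self-similar and automata groups. \emph{Groups Geom. Dyn.} 14(2):705--728, 2020.
\bibitem{BEJQ18} A.~Bouajjani, C.~Enea, K.~Ji and S.~Qadeer. On the completeness
of verifying message passing programs under bounded asynchrony. CAV 2018.
\bibitem{BZ83} D.~Brand and P.~Zafiropulo. On communicating finite-state
machines. \emph{J. ACM} 30(2):323--342, 1983.
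\bibitem{DY13} P.-M. Deni\'elou and N.~Yoshida. Multiparty compatibility in
communicating automata: characterisation and synthesis of global session types.
ICALP 2013. Numbering follows arXiv:1304.1902.
\bibitem{DGL21} C.~Di Giusto, L.~Germerie Guizouarn and E.~Lozes. Towards
generalised half-duplex systems. arXiv:2110.00145, 2021.
\bibitem{DLU26} C.~Di Giusto, E.~Lozes and P.~Urso. Realisability of global
types beyond peer-to-peer: monotonicity, decidability. arXiv:2612.39775, 2026.
\bibitem{GJPSY19} S.~Ghilezan, S.~Jak\v{s}i\'c, J.~Pantovi\'c, A.~Scalas and
N.~Yoshida. Precise subtyping for synchronous multiparty sessions.
\emph{J. Log. Algebr. Methods Program.} 104:127--173, 2019.
\bibitem{Gil18} P.~Gillibert. An automaton group with undecidable order and
Engel problems. \emph{J. Algebra} 497:363--392, 2018.
\bibitem{GHH21} R.~van Glabbeek, P.~H\"ofner and R.~Horne. Assuming just enough
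fairness to make session types complete for lock-freedom. LICS 2021.
\bibitem{HYC08} K.~Honda, N.~Yoshida and M.~Carbone. Multiparty asynchronous
session types. POPL 2008.
\bibitem{LTY15} J.~Lange, E.~Tuosto and N.~Yoshida. From communicating machines
to graphical choreographies. POPL 2015.
\bibitem{LY19} J.~Lange and N.~Yoshida. Verifying asynchronous interactions via
communicating session automata. CAV 2019.
\bibitem{LSWZ23} E.~Li, F.~Stutz, T.~Wies and D.~Zufferey. Complete multiparty
session type projection with automata. CAV 2023.
\bibitem{MMSZ21} R.~Majumdar, M.~Mukund, F.~Stutz and D.~Zufferey. Generalising
projection in asynchronous multiparty session types. CONCUR 2021.
\bibitem{MY26} J.~Masters and N.~Yoshida. What is a good projection? Correctness
and separation results of end-point projections. arXiv:2610.28525, 2026.
\bibitem{PY26} K.~Pischke and N.~Yoshida. Top-down = bottom-up: sound and
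complete characterisations of liveness by multiparty global protocols.
\emph{Proc. ACM Program. Lang.} 10(OOPSLA2), Article 406, 2026.
\bibitem{UY25} T.~Udomsrirungruang and N.~Yoshida. Top-down or bottom-up?
Complexity analyses of synchronous multiparty session types. POPL 2025.
\end{thebibliography}

\appendix

\section{Appendix for Sections \ref{sec:cfsm} and \ref{sec:types}}

\subsection{Proof of Lemma \ref{lem:join}}

(1) The languages of the machines are prefix-closed.

(2) The views of the join are as stated by construction. Take a receive in
$\tau\setminus\sigma$. If it is the $k$-th on its channel in $\tau$, it is also
the $k$-th in the join. Its matching send precedes it in $\tau$, and so lies
either in $\sigma$ or earlier in $\tau\setminus\sigma$. Hence the join is FIFO.
An alternation $\sigma$ has equally many sends and receives on each channel, so
two matching actions of $\tau$ are either both deleted or both kept. This gives
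the last claim.

(3) In the alternation, keep for each participant as many initial actions as the
trace contains. The trace is FIFO, so the send matching a kept receive is also
kept, and it immediately precedes that receive. \qed

\subsection{Proof of Lemma \ref{lem:lts}}

Finite paths are traces by rules 1 and 2. For the rest, let $K_\sigma$ be the
tree formed by the maximal paths that cover $\sigma$, modified as follows. A
node is removed if its send and its receive both belong to $\sigma$, and it is
\emph{marked} if only its send does. We show by induction on $\sigma$ that any
term reached by $\sigma$ unfolds to $K_\sigma$. Here marked nodes correspond to
$\rightsquigarrow$, and we ignore their discarded branches, which no rule
inspects.

Let $\ell$ be an action of $p$. Rules 3 and 4 pass exactly those nodes at which
$p$ has no action left to perform. So, by K\"onig's lemma, a finite derivation
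of $\ell$ exists if and only if every branch of $K_\sigma$ has a first node at
which $p$ has an action left, and this node is either unmarked and offers the
send $\ell$, or marked with receive $\ell$. The derivation performs $\ell$ at
all these nodes. It keeps exactly the branches whose next action of $p$ is
$\ell$, and there is at least one. The result is therefore $K_{\sigma\ell}$.

When $\ell$ is a receive, a node carrying it is marked exactly when the matching
send belongs to $\sigma$, that is, when $\sigma\ell$ is FIFO. This proves (2)
and the first two claims of (1). For the last claim, let $\pi$ be a maximal path
consistent with $\sigma\ell\in\Tr(G)$. By induction $\pi$ covers $\sigma$. By
(2) it has a further action of $p$, and by consistency this action is $\ell$.
\qed

\section{Appendix for Section \ref{sec:syn}}

\subsection{Proof of Proposition \ref{prop:basic}}

In a basic system, two enabled interactions that share a participant use the
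same channel, and so have the same sender. This gives (R), and (D) is immediate.

Assume (C). Let the run $u$ lead to $v$, and let the run $u'$ cover
$u\cdot pq!a$ (Lemma~\ref{lem:cover}). The first interaction involving $p$ in
$u'\setminus u$ is $p\to q{:}a$, which proves (C$_0$).

Assume (C$_0$), and let $\theta$ be a probe at $v$. It begins with a send, so
(C$_0$) gives a run from $v$ that is not disjoint from $\theta$. Take its
shortest such prefix $w\beta$, with $\beta=r\to s{:}b$. The participants of
$\theta$ do not move in $w$. After $w$, the machine $s$ can only receive from
$r$. So if $s$ occurs in $\theta$, its first action there is a receive from $r$,
and $r$ occurs in $\theta$ too. Thus $r$ occurs in $\theta$ in any case, and its
first action there is some $rs!b'$.

Apply (C$_0$) to this send after $w$. As $s$ cannot move without $r$, the
interaction $\beta'=r\to s{:}b'$ is already enabled after $w$. If $s$ occurs in
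$\theta$, its first action is $rs?b'$, since $\theta$ is FIFO. Hence $w\beta'$
is consistent with $\theta$ and not disjoint from it. \qed

\subsection{Proof of Proposition \ref{prop:complete}}

\begin{lemma}[persistence]\label{lem:persist}
Assume {\rm(R)}, and let $w$ be a run from $v$.
\begin{enumerate}
\item If $\alpha$ is enabled at $v$ and its sender sends nothing in $w$, then
$\alpha$ and $w$ are disjoint. In particular $\alpha$ is enabled after $w$, and
$w$ can be executed after $\alpha$.
\item Let $r$ be ready at $v$. If $r$ does not occur in $w$, it is ready after
$w$. Otherwise $w=w_1\beta w_2$, where $\beta$ has sender $r$, is enabled at $v$
and is disjoint from $w_1$. Then $\beta w_1w_2$ is a run from $v$ with the same
views as $w$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By (R), the first interaction of $w$ is disjoint from $\alpha$, so $\alpha$
stays enabled. Continue by induction.

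(2) Let $w_1$ be the longest prefix of $w$ in which $r$ sends nothing. By (1),
$w_1$ is disjoint from every interaction that $r$ has enabled at $v$. So $r$ has
not moved and is still ready. If $w_1\neq w$, the next interaction $\beta$ uses
a send of $r$ that was available at $v$. As $r$ is ready at $v$, $\beta$ is
enabled there. \qed
\end{proof}

The finite paths of $G_S$ are runs, so $L(G_S)\subseteq\Tr(S)$. By
Lemma~\ref{lem:cover}, it remains to cover every run by a path of $G_S$. Runs
from a node of $G_S$ mean runs from its vertex.

\head{Step 1: shortening a run.}
\emph{Let $w$ be a nonempty run from a node $\nu$, and suppose that its first
sender occurs in some path of $G_S$ from $\nu$. Then there are a path $y\beta$
from $\nu$ and a factorisation $w=w_1\beta w_2$ such that $y$ is disjoint from
$w$, $\beta$ is disjoint from $w_1$, and $w_1w_2$ is a run from the end of
$y\beta$.}

The first sender of $w$ has an enabled interaction, so by
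Lemma~\ref{lem:persist}(1) it occurs in the given path as a sender. Let $y$ be
the part of that path before the first edge whose sender occurs in $w$. Apply
Lemma~\ref{lem:persist}(1) to the edges of $y$ in turn. This shows that $y$ is
disjoint from $w$, and that $w$ is a run from the end of $y$. The participant
scheduled there is ready and occurs in $w$. Lemma~\ref{lem:persist}(2) provides
$\beta$, which is an edge of $G_S$.

\head{Step 2: progress.}
\emph{If $p$ can send at a node $\nu$, then $p$ occurs in some path from $\nu$.}

Suppose not, and let $\mathcal B$ be a bottom strongly connected component of
$G_S$ reachable from $\nu$. Let $W$ be the set of participants that occur on no
edge of $\mathcal B$ and can send at its nodes. Their local states are constant
on $\mathcal B$, and $p\in W$.

Let $z\in W$. By Lemma~\ref{lem:persist}(1) and strong connectivity, an
interaction with sender $z$ that is enabled at one node of $\mathcal B$ is
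enabled at all of them. But $z$ is not ready throughout $\mathcal B$, for
otherwise it would be scheduled. So $z$ has a send $\ell_z$ whose interaction is
enabled nowhere in $\mathcal B$.

Take a path $u$ to a node of $\mathcal B$. Appending all the $\ell_z$ to $u$
gives a trace, which some run $u'$ covers. Then $w=u'\setminus u$ is a run from
a node of $\mathcal B$ in which the first action of each $z\in W$ is $\ell_z$.
Choose a node of $\mathcal B$ and a run $w$ with this property so that $w$ is
shortest. It is nonempty, since $W$ is.

The first interaction of $w$ is enabled, so its sender is not in $W$. This
sender can send, and hence occurs on an edge of $\mathcal B$. Step~1 now gives a
run $w_1w_2$ from a node of $\mathcal B$. The removed interaction $\beta$ labels
an edge of $\mathcal B$, so it involves no member of $W$. Thus $w_1w_2$ has the
same property as $w$ and is shorter, a contradiction.

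\head{Step 3: covering.}
We show by induction on $|w|$ that each run $w$ from a node $\nu$ is covered by
a path from $\nu$. If $w$ is nonempty, Step~2 allows us to apply Step~1. By
induction, a path $y'$ from the end of $y\beta$ covers $w_1w_2$. Since $y$ is
disjoint from $w$, and $\beta w_1w_2$ has the views of $w$, the path $y\beta y'$
covers $w$. \qed

\subsection{Proof of Theorem \ref{thm:main}}\label{app:main}

\begin{lemma}[forced paths]\label{lem:force}
Let $G$ be sender-driven, with $L(G)=\Tr(S)$.
\begin{enumerate}
\item A trace consistent with a finite path $u$ is covered by a path extending
$u$. If $u\alpha$ is a path, a trace consistent with $u\alpha^!$ is covered by a
path extending $u\alpha$.
\item If $u\alpha$ is a path and $r$ is the sender of $\alpha$, then the node
after $u$ offers exactly what $r$ can send after $u$. In particular, $r$ is
ready after $u$.
\item If $\sigma\ell$ and $\sigma\ell'$ are traces, $\ell$ and $\ell'$ are
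actions of the same participant, and $\ell$ is a receive, then $\ell=\ell'$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Some path $u'$ covers the join of the trace with $u$ (respectively
$u\alpha^!$). It has at least as many sends as $u$ (respectively $u\alpha$). If
the two paths diverged, the sender at the fork would perform different actions
at the same position of its view. So $u'$ is an extension.

(2) Every finite path is a run, so each offered send is available and its
interaction is enabled. If $r$ can send $\ell$ after $u$, then by (1) an
extension of $u$ covers $u\ell$. Its next edge has sender $r$, so the send of
that edge is $\ell$.

(3) Take a path that covers $\sigma\ell$, and let $u\alpha$ be its prefix ending
with the interaction that contains this occurrence of $\ell$. The receiver has
the same view in $u\alpha^!$ as in $\sigma$, so $\sigma\ell'$ is consistent with
$u\alpha^!$. By (1), a path extending $u\alpha$ covers $\sigma\ell'$. Hence
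$\ell'=\alpha^?=\ell$. \qed
\end{proof}

Call $G$ \emph{fair} for $S$ if, whenever $p$ can send after a finite path $u$,
it occurs after $u$ in every maximal path extending $u$.

\begin{lemma}[fair types]\label{lem:fair}
If $G$ is directed and fair for $S$, and $L(G)=\Tr(S)$, then $S\approx G$.
\end{lemma}
\begin{proof}
We have $\Tr(G)\subseteq L(G)=\Tr(S)$. For the converse, let
$\sigma\ell\in\Tr(S)$ with $\sigma\in\Tr(G)$, where $\ell$ is an action of $p$.
We verify the criterion of Lemma~\ref{lem:lts}(2). Let $\pi$ be a maximal path
covering $\sigma$, and let $u$ be a finite path that is a prefix of $\pi$ and
covers $\sigma$.

First, $p$ occurs in $\pi\setminus\sigma$. If $\ell$ is a receive, its matching
send is in $\sigma$, so the alternation $u$ contains that receive. If $\ell$ is
a send, then either $u|_p$ is longer than $\sigma|_p$, or $p$ can send after $u$
and fairness applies.

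Let $\ell'$ be the first action of $p$ in $\pi\setminus\sigma$, let $\pi'$ be
the word of actions preceding it in $\pi$, and let $\tau$ be the join of
$\sigma$ and $\pi'$. Then $\tau|_p=\sigma|_p$, and both $\tau\ell$ and
$\tau\ell'$ are traces. By Lemma~\ref{lem:force}(3), either $\ell=\ell'$ or both
are sends. In the latter case the node after $\pi'$ offers $\ell$, by
Lemma~\ref{lem:force}(2). \qed
\end{proof}

\head{Part (a).}
If $\Tr(S)=L(G)$, the finite paths of $G$ are runs and cover all traces, so (C)
holds by Lemma~\ref{lem:cover}. Conversely, under (C) that lemma and
Lemma~\ref{lem:join}(1) give $\Tr(S)=L(\Sync(S))$.

\head{Part (b).}
Sufficiency is Proposition~\ref{prop:complete}. For necessity, (C) holds by (a).
Suppose that $\alpha$ and $\beta$ are enabled after a run $u$, have different
senders, and share a participant. By symmetry we may assume that the receiver
$q$ of $\alpha$ takes part in $\beta$. Put $\sigma=u\alpha^!$ if $q$ is the
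sender of $\beta$, and $\sigma=u\alpha^!\beta^!$ otherwise. After $\sigma$,
participant $q$ can perform both $\alpha^?$ and its action in $\beta$. These
actions differ, contradicting Lemma~\ref{lem:force}(3). So (R) holds.

\head{Part (c).}
Under (D) the graph $G_S$ is directed, which gives sufficiency. For necessity,
suppose that $p$ can send $\ell$ and $\ell'$ after a run $x$. Take a path
covering $x\ell$, and let $u$ be its prefix before this occurrence of $\ell$.
Then $u|_p=x|_p$, so by Lemma~\ref{lem:force}(2) the node after $u$ offers both
sends. As $G$ is directed, they have the same receiver.

\head{Part (d), sufficiency.}
By (c) and Lemma~\ref{lem:fair}, it suffices to show that $G_S$ is fair. Suppose
that $p$ can send after a path, and that some maximal continuation avoids $p$.
Then $p$ can send at every node of this continuation. If it is finite, nobody is
ready at its last vertex, and the empty run violates (F). If it is infinite, it
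contains a cycle $c$ of $G_S$, at a node $(v,i)$ say. A participant ready at $v$
that did not occur in $c$ would stay ready along $c^\omega$ by
Lemma~\ref{lem:persist}(2), and would be scheduled. So all participants ready at
$v$ occur in $c$ while $p$ does not, and again (F) is violated.

\head{Part (d), necessity.}
If $S\approx G$, then $\Tr(S)=L(G)$, so (C), (R) and (D) hold. Suppose that (F)
fails at $v$, for a run $c$ and a participant $p$ that can send $\ell$ at $v$.
Let the run $x$ lead to $v$. We build a maximal path $\pi$ of $G$ such that each
of its finite prefixes is covered by some $xc^k$.

Suppose that a non-maximal path $u$ is covered by $xc^k$. The sender $r$ at its
last node is ready, by Lemma~\ref{lem:force}(2). The word $xc^k\setminus u$ is a
run from the end of $u$ to $v$. If $r$ does not occur in it, then $r$ is ready
at $v$ by Lemma~\ref{lem:persist}(2), and so occurs in $c$. In both cases $r$
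occurs in $xc^{k+1}\setminus u$. Lemma~\ref{lem:persist}(2) then gives an
interaction $\beta$ with sender $r$, enabled after $u$, such that $xc^{k+1}$
covers $u\beta$. By Lemma~\ref{lem:force}(2), $u\beta$ is a path, and the
construction continues.

Since $p$ does not occur in $c$, the view $\pi|_p$ is a prefix of $x|_p$. So
$\pi$ is consistent with $x\ell$ but does not cover it. As $x\ell\in\Tr(G)$,
this contradicts Lemma~\ref{lem:lts}(1).

\head{Part (e).}
By (d), it suffices to show that if $S\approx G$ and $S\approx G'$, then $G$ is
mergeable exactly when $G'$ is. The last clause of Definition~\ref{def:merge}
holds automatically for both, by Lemma~\ref{lem:force}(2). The rest of that
definition depends only on the views of maximal paths. We show that $G$ and $G'$
have the same such views.

Let $\pi$ be a maximal path of $G$. Each finite prefix $u$ of $\pi$ is in
$\Tr(G')$, so some maximal path of $G'$ is consistent with $u$. The sets of such
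paths decrease as $u$ grows, and they are closed in the compact space of maximal
paths of $G'$. Hence a single maximal path $\pi'$ is consistent with all these
prefixes. By Lemma~\ref{lem:lts}(1), $\pi'$ covers $\pi$. Each finite prefix of
$\pi'$ is in $\Tr(G)$ and is consistent with $\pi$, so by the same lemma $\pi$
covers $\pi'$. Thus $\pi$ and $\pi'$ have the same views, and the claim follows
by symmetry. \qed

\subsection{Proof of Theorem \ref{thm:pspace}}

\head{Upper bound.}
A vertex of $\Sync(S)$ is described by one set of states for each machine. So
vertices, and nodes of $G_S$, take polynomial space, and their edges are
computable in polynomial time. Conditions (R) and (D) are local tests at
reachable vertices. To refute (F), guess $v$ and then $c$, one edge at a time,
recording which participants have occurred.

For (C), define the \emph{front} of a probe to be the partial map $f$ that sends
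each participant occurring in it to its first action. A run witnessing (C) can
be cut after its first interaction that involves $\operatorname{dom}f$. So a
witness exists if and only if there is a run $w\beta$ from $v$ such that $w$
avoids $\operatorname{dom}f$, $\beta$ involves $\operatorname{dom}f$, and
$\beta$ agrees with $f$ on the participants they share. This is a reachability
question that depends only on $v$ and $f$.

The fronts of probes at $v$ can also be found by reachability. An eager word is
a sequence of blocks, each of which is a single send or an interaction on a
currently empty channel. To guess such a word and one more action, it suffices
to store the local states, the first unread label of each channel, and the front
so far.

Finally, to refute mergeability of $G_S$, guess $p$ and two paths with the same
$p$-view, storing only their end nodes. Check that the first node has an edge
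with an action $\ell$ of $p$. Then check that the second node either has an edge
with an action of $p$ on another channel, or starts a maximal path that avoids
$p$. The latter means reaching a terminal node or a cycle without using $p$.

Each test is a bounded nesting of reachability questions in graphs whose
vertices take polynomial space. By Savitch's theorem it is in PSPACE. For
deterministic machines and fixed $n$, all these graphs have polynomial size, as
do $\Sync(S)$ and $G_S$.

\head{Lower bound.}
Acceptance is PSPACE-hard for deterministic linear bounded automata that always
halt and move the head at every step. Use one machine for each tape cell. It
stores the symbol in the cell and the side on which the head lies, and waits for
a control state from the neighbour on that side. It then performs one step and
sends the new control state to the appropriate neighbour. The cell initially
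under the head starts by performing a step. On acceptance the active machine
stops. On rejection it sends a label that no machine can receive.

This system is basic and has a single maximal trace. If the automaton accepts,
that trace is an alternation, and the finite type without choices that spells it
out is mergeable and equivalent to the system. If it rejects, no run covers the
trace, so (C) fails. The same reduction therefore serves for all five problems.
\qed

\subsection{Proof of Theorem \ref{thm:size}}

After determinisation $\Sync(S)$ has at most $2^m$ vertices, so $G_S$ has
$N\leq n2^m$ nodes, each with at most $m$ outgoing edges. Unravel it, placing a
variable whenever a node repeats on a branch. The resulting term has size
$(m+1)^{O(N)}=2^{2^{O(m)}}$.

The system $S_k$ has participants $p,q,c_1,\dots,c_k$, where each $c_i$ stores a
bit that is initially $0$. In each round, $p$ sends $0$ or $1$ to $q$, sends
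$\mathit{inc}$ to $c_1$, and waits for the answer. On $\mathit{ok}$ it starts a
new round. On $\mathit{stop}$ it sends $\mathit{stop}$ to $q$ and terminates.
The machine $q$ accepts bits until it receives $\mathit{stop}$.

On receiving $\mathit{inc}$, a machine $c_i$ holding $0$ sets its bit and
answers $\mathit{ok}$. If it holds $1$ and $i<k$, it clears its bit, sends
$\mathit{inc}$ to $c_{i+1}$ and relays the answer. If $c_k$ holds $1$, it
answers $\mathit{stop}$. So the $c_i$ form a binary counter, and there are
exactly $2^k$ rounds.

The system is basic and has size $O(k)$. At each vertex at most one participant
can send, and that participant is ready, so (C$_0$) and (F) hold. The type
$G_{S_k}$ is mergeable: each $c_i$ has the same view in all maximal paths, $q$
always receives $2^k$ bits and then $\mathit{stop}$ from $p$, and the view of
$p$ determines the path.

Now let $L(G)=\Tr(S_k)$. The finite paths of $G$ are runs, so they have bounded
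length and the reachable part of $G$ is acyclic. Each of the $2^{2^k}$ sequences
of bits is sent in a complete run, and these runs are covered by pairwise
distinct maximal paths of length at least $2^k$. Hence $G$ has at least $2^k$
nodes. If $G$ is a term, it contains no occurrence of a variable, since one
would give an infinite path. Its maximal paths then correspond to its leaves, of
which there are at least $2^{2^k}$. \qed

\end{document}
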